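# Minimax Detection of the Gumbel-max Watermark under General Collision Patterns

Claude

*Autonomous unpublished manuscript*

## Abstract

A watermarked language model reuses its pseudorandomness whenever a context repeats. For the Gumbel-max watermark, Cai, Li, Long, Su and Wen derived optimal sum-based detection rules under such collisions. Their theorem covers regularity levels $\Delta<1/2$ and treats different tokens that follow the same context as independent.

We show that this independence fails for watermarked text, and that the resulting rules can have power no larger than their size. We then solve the minimax problem under the exact joint law, for every $\Delta$ and among all tests of the pivotal statistics. The optimal scores are explicit. They are exactly minimax under a mild condition on the vocabulary size, except for contexts followed by two or more tokens that are all different. For those contexts, the gap is exponentially small in the vocabulary size, and we prove that it cannot be removed in general.

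For autoregressive models, conditionally on the generated text, we also give a test that is exactly minimax at every text length.

## 1 Introduction

Watermarking allows the provider of a large language model (LLM) to certify later that a text came from that model. In the Gumbel-max scheme [1], the recent context and a secret key determine a pseudorandom number for each vocabulary entry, and these numbers drive the choice of the next token. A verifier recomputes the number attached to each observed token, called the pivotal statistic, and tests whether these numbers are unusually large.

Li, Ruan, Wang, Long and Su [10] found the best score for this test when each position has fresh randomness and no next-token probability exceeds $1-\Delta$. Real text repeats its contexts, however, and a repeated context reproduces the same numbers. Cai, Li, Long, Su and Wen [3] studied these collisions by grouping positions into blocks with a common context, and then into sub-blocks with a common token. Their Theorem 4.1 describes the optimal score for a sub-block through a trichotomy in $\Delta$.

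That theorem has three restrictions. It requires $\Delta<1/2$, it compares only sum-based rules, and it assumes that the sub-blocks of a block are independent. The last assumption holds for human text. In watermarked text, however, two tokens chosen from one pseudorandom vector must each beat the other under some next-token distribution, and this ties their pivotal statistics together. We therefore ask what the best detection rule is under the law that the watermark actually produces.

### 1.1 Our Contributions

**A block-level framework.** Section 3 gives the exact joint law within a block. We exhibit an alternative against which the rules of [3] have power at most their size. We also give finite-sample bounds that compare a sum-based rule with all tests.

**Optimal scores for every repetition pattern.** Theorem 4.1 is our main result. For a block with one repeated token, it solves the problem posed in [3] for every $\Delta$, block size and vocabulary size. For a block with $m\ge2$ distinct tokens and pivotal statistics $y_1,\dots,y_m$, it identifies the score
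$$
m\log R-(R-1)\sum_i x_i,\qquad x_i=-\log y_i,\qquad R=\max\Big\{1,\frac{\max_i x_i}{(1-\Delta)\sum_i x_i}\Big\}.
$$
This score is exactly minimax if some token in the block repeats. Otherwise it is minimax up to an error that is exponentially small in the vocabulary size. These scores determine the first two terms of the optimal logarithmic Type II error.

**Application to autoregressive generation.** Section 5 lets the next-token distributions depend on all earlier tokens. Conditionally on the text, we obtain an exactly minimax test at every length and significance level.

### 1.2 Related Work

The closest work is [3], and we know of no later improvement of its Theorem 4.1. We use its two-level partition, its minimax objective and its formula for a single repeated token. The associated collision probability also appears in consistent sampling [12]. Our two extremal laws for a repeated token generalize those of [3], and the case without repetition is due to [10]. Removing repetitions before testing is recommended in [4, 5]. Recent work on problem-dependent rates [9], predictive likelihood ratios [11] and detection boundaries for another watermark [2] assumes fresh randomness at each scored position.

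Several of our tools are classical. Least-favorable distributions come from robust testing [6]. Minimizing relative entropy over a convex hull is the reverse information projection [8], and convex hulls govern Stein exponents for arbitrarily varying alternatives (see [7]). Pitman and Yor [13] showed that every density $\phi$ on $(0,1)$ with $(1-u)\phi(u)$ decreasing is the law of a size-biased piece of some random partition. Our Lemma 6.4 is a quantitative construction of this kind, with bounds on the number and size of the pieces.

## 2 Preliminaries

**Gumbel-max watermark.** Let $\mathcal W$ be a vocabulary of size $V\ge2$. Each context is assigned independent uniform variables $(U_w)_{w\in\mathcal W}$, and different contexts receive independent vectors. We work with the standard exponential variables $E_w=-\log U_w$. Given the next-token prediction (NTP) distribution $P_t$, the model outputs
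$$
w_t=\arg\min_w E_w/P_{t,w},
$$
and the pivotal statistic is $Y_t=U_{w_t}$. Human text is independent of these vectors.

**Belief class.** For $0<\Delta\le1-1/V$, let $\mathcal P_\Delta=\{P:\max_wP_w\le1-\Delta\}$. Throughout,
$$
\rho=1-\Delta,\qquad \lambda=1/\rho,\qquad q=\lfloor\lambda\rfloor,\qquad f=\lambda-q .
$$

**Notation.** For nonzero $x\in[0,\infty)^m$, put
$$
\|x\|_\Delta=\max\{\|x\|_1,\lambda\|x\|_\infty\},\qquad R(x)=\|x\|_\Delta/\|x\|_1 .
$$
We call $\|x\|_1$ the radius and $x/\|x\|_1$ the direction of $x$. The letter $G$ denotes a Gamma$(m,1)$ variable independent of the vector it multiplies. Let $Q_0$ be the law of $m$ independent standard exponentials, with expectation $\mathbb E_0$. It is the law of $G\Theta$ when $\Theta$ is uniform on the simplex.

## 3 A Block-Level Framework under Pseudorandom Collision

### 3.1 Structural Dependence within a Block

A *block* consists of the $k$ positions that share a context. Its *pattern* $\mathcal I=(I_1,\dots,I_m)$ groups these positions by token. The data from the block are $X=(X_1,\dots,X_m)$, where $X_i=-\log Y_t$ for $t\in I_i$. For human text, $X\sim Q_0$.

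**Lemma 3.1 (Exact joint law).** *Let $P_t\in\mathcal P_\Delta$, and let $v_1,\dots,v_m$ be distinct tokens. Suppose the event $\{w_t=v_i\text{ for all }i\text{ and }t\in I_i\}$ has positive probability. Put*
$$
c_w(x)=\max_i\max_{t\in I_i}\;x_iP_{t,w}/P_{t,v_i}.
$$
*On this event, $X$ has the sub-probability density*
$$
\exp\Big(-\sum_wc_w(x)\Big)\,\mathbf 1\{c_{v_i}(x)=x_i\text{ for all }i\}. \tag{1}
$$
*Conditionally on the event, $X=GZ$ for a random vector $Z$ with $\|Z\|_\Delta\le1$.*

The indicator in (1) restricts $X$ to a cone. The next example shows that this contradicts the sub-block independence in [3, Assumption 3.2].

**Proposition 3.1 (Failure of separate scoring).** *Let $\Delta<1/2$, and consider two positions with a common context and NTP distributions $(\rho,\Delta,0,\dots)$ and $(\Delta,\rho,0,\dots)$. Their tokens differ with probability $1-2\Delta$. Given that they differ,*
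$$
X=G\,(\Theta_1,1-\Theta_1),\qquad \Theta_1\sim\mathrm{Unif}(\Delta,\rho).
$$
*Suppose all blocks have this conditional law. Then any test that rejects for large values of $\sum_b\sum_i\psi(X_{b,i})$, with $\psi$ convex, has power at most its size.*

As functions of $x=-\log y$, the scores of [3, Theorem 4.1] and [10] for this watermark are convex, and so is Aaronson's score $-\log(1-y)$.

### 3.2 Problem Formulation

As in [3], we fix $K$ blocks and their NTP distributions, and condition on the observed patterns. Let $\mathcal Q_{\mathcal I}$ be the class of conditional laws of $X$ given the pattern $\mathcal I$, as the $P_t$ range over $\mathcal P_\Delta$. We consider only patterns that can occur. The pattern events involve independent vectors, so the testing problem is
$$
H_0:\ X_b\sim Q_0\qquad\text{vs.}\qquad H_1:\ X_b\sim Q_b\in\mathcal Q_{\mathcal I_b},
$$
with $X_1,\dots,X_K$ independent under both hypotheses.

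For a possibly randomized test $T$, let $\beta(T)$ be the supremum of its Type II error over $H_1$. Let $\beta^\star_\alpha$ be the infimum of $\beta(T)$ over all tests of level $\alpha\in(0,1)$.

Call a law *attainable* for a class $\mathcal Q$ if it is a total-variation limit of mixtures of members of $\mathcal Q$. Attainable laws form a convex set. By truncation, an attainable $\widetilde Q$ satisfies
$$
\mathbb E_{\widetilde Q}\,g\le\sup_{Q\in\mathcal Q}\mathbb E_Q\,g\qquad\text{for all }g\ge0. \tag{2}
$$
Applying (2) one block at a time shows that the Type II error of $T$ against a product of attainable laws is at most $\beta(T)$.

### 3.3 Detection Efficiency and Optimal Scores

The minimax objective of [3], applied to a whole block, is
$$
\mathrm{Eff}(\mathcal Q)=-\inf_h\,\sup_{Q\in\mathcal Q}\big\{\mathbb E_0h+\log\mathbb E_Qe^{-h}\big\},
$$
where $h$ ranges over $Q_0$-integrable scores.

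**Definition 3.1.** A score $h$ with finite null variance is an *$\varepsilon$-saddle score* for $\mathcal Q$ if

1. $\mathbb E_Qe^{-h}\le1$ for every $Q\in\mathcal Q$, and
2. some attainable law dominates the measure $e^{h-\ell}Q_0$, where $\ell\ge0$ and $\mathbb E_0\ell\le\varepsilon$.

**Theorem 3.1 (Optimality among all tests).** *Let $h_b$ be an $\varepsilon_b$-saddle score for the class $\mathcal Q_b$ of block $b$, and let $D_b=-\mathbb E_0h_b$. Then $D_b\le\mathrm{Eff}(\mathcal Q_b)\le D_b+\varepsilon_b$.*

*Put $S=\sum_bh_b(X_b)$, $\varepsilon=\sum_b\varepsilon_b$ and $\gamma_a=\sup\{s:\mathbb P_0(S\ge s)\ge a\}$. The test $T^\star=\mathbf 1\{S>\gamma_\alpha\}$ has level $\alpha$, and for $0<\eta<(1-\alpha)/2$,*
$$
\eta\exp(\gamma_{\alpha+2\eta}-\varepsilon/\eta)\ \le\ \beta^\star_\alpha\ \le\ \beta(T^\star)\ \le\ \exp(\gamma_\alpha). \tag{3}
$$
*In particular, with $D=\sum_bD_b$, $\sigma^2=\mathrm{Var}_0S$ and $\eta=(1-\alpha)/3$,*
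$$
D-\frac{\sigma}{\sqrt\alpha}\ \le\ -\log\beta(T^\star)\ \le\ -\log\beta^\star_\alpha\ \le\ D+\frac{\sigma}{\sqrt\eta}+\frac\varepsilon\eta+\log\frac1\eta . \tag{4}
$$

The upper bound in (3) uses only condition 1 of Definition 3.1.

## 4 Application to the Gumbel-max Watermark

We define two scores, according to the number of distinct tokens in the block.

**One distinct token.** Let $r=\min\{k,V-q\}$, and define the densities
$$
p_1(x)=qe^{-\lambda x}+e^{-\lambda x/f},\qquad p_2(x)=\kappa e^{-\kappa x},\qquad \kappa=\lambda+\frac f{r-1}.
$$
The second term of $p_1$ is omitted if $f=0$. When $f>0$ and $r\ge2$, let $\omega\in[0,1]$ maximize the strictly concave function $\mathbb E_0\log(\omega p_1+(1-\omega)p_2)$. Otherwise set $\omega=1$, so that $p_2$ is not needed. Define
$$
h^{\rm mix}_k(x)=x+\log\big(\omega p_1(x)+(1-\omega)p_2(x)\big). \tag{5}
$$

**Several distinct tokens.** Define the radial score
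$$
h^{\rm rad}_m(x)=m\log R(x)-(R(x)-1)\|x\|_1 . \tag{6}
$$
The measure $Q^{\rm rad}_m=e^{h^{\rm rad}_m}Q_0$ is the law of $G\Theta/\|\Theta\|_\Delta$ with $\Theta$ uniform on the simplex. It keeps the null direction and divides the radius by $R$. Hence
$$
D^{\rm rad}_m:=-\mathbb E_0h^{\rm rad}_m=m\,\mathbb E\big[R(\Theta)-1-\log R(\Theta)\big].
$$

**Theorem 4.1 (Minimax scores for every pattern).** *Let $0<\Delta\le1-1/V$, and let $\mathcal I$ have $k$ positions and $m$ distinct tokens. Set $h_{\mathcal I}=h^{\rm mix}_k$ if $m=1$ and $h_{\mathcal I}=h^{\rm rad}_m$ if $m\ge2$. Put $D_{\mathcal I}=-\mathbb E_0h_{\mathcal I}$. Then*
$$
\mathbb E_Qe^{-h_{\mathcal I}}\le1\qquad\text{for every }Q\in\mathcal Q_{\mathcal I}. \tag{7}
$$
*Moreover, the following hold.*

1. ***One token.** If $m=1$, then $h_{\mathcal I}$ is a $0$-saddle score, and $\mathrm{Eff}(\mathcal Q_{\mathcal I})=D_{\mathcal I}$.*
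2. ***Several tokens, at least one repeated.** If $k>m\ge2$ and $V\ge m+q$, the same conclusions hold.*
3. ***Several tokens, none repeated.** Suppose $k=m\ge2$ and $J:=\lfloor V/(17(m+1)^2\lambda^2)\rfloor\ge2$. Then $h_{\mathcal I}$ is an $\varepsilon_{\mathcal I}$-saddle score, and*
$$
D_{\mathcal I}\le\mathrm{Eff}(\mathcal Q_{\mathcal I})\le D_{\mathcal I}+\varepsilon_{\mathcal I},\qquad \varepsilon_{\mathcal I}=(m+1)(J+3)2^{-J}.
$$

For $V=50{,}000$, $m=2$ and $\Delta\le1/2$, the error $\varepsilon_{\mathcal I}$ is below $10^{-21}$. It cannot be replaced by zero in general.

**Proposition 4.1 (Strict gap at finite vocabulary size).** *If $k=m=2$, then $\mathrm{Eff}(\mathcal Q_{\mathcal I})>D^{\rm rad}_2$ for every finite $V$.*

Combining Theorems 3.1 and 4.1 gives the optimal error to second order.

**Corollary 4.1.** *Fix $\Delta$, $\alpha$ and a bound $k_0$ on the block sizes. There is a constant $C=C(\Delta,k_0)$ such that, as $K\to\infty$ with $V\ge C\log K$, both $-\log\beta^\star_\alpha$ and $-\log\beta(T^\star)$ equal*
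$$
\sum_bD_{\mathcal I_b}+\Phi^{-1}(\alpha)\Big(\sum_b\mathrm{Var}_0\,h_{\mathcal I_b}\Big)^{1/2}+O(\log K).
$$
*Here $T^\star$ uses the scores $h_{\mathcal I_b}$, and $\Phi$ is the standard normal distribution function.*

**Comparison with the trichotomy.** For $m=1$, the class $\mathcal Q_{\mathcal I}$ is the one that [3] assigns to a sub-block. Part 1 therefore extends their theorem to all $\Delta$ within their own model. For $\Delta<1/2$, the case $\omega=0$ gives their weighted-log rule, and $\omega=1$ gives the rule of [10]. The case $0<\omega<1$ is their intermediate regime, for which their Supplement B.8 finds the same mixture. A saddle point exists in all three regimes once mixtures of alternatives are allowed.

For $\Delta<1/2$ and $r\ge2$, the first threshold has a closed form:
$$
\omega=0\iff\frac{\Delta}{1-\Delta}\le\frac{r-1}{2r}\Big(r-\sqrt{(r-2)^2+\tfrac4{r-1}}\Big). \tag{8}
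$$
This corrects two details in [3]. The effective size is $\min\{k,V-1\}$ rather than $\min\{k,V\}$. Also, the weighted-log regime is empty for $k=2$, since the right side of (8) then vanishes.

**Effects of the pattern.** As $\Delta\to0$ with $V>k$,

| Pattern | $D_{\mathcal I}$ is asymptotic to |
|---|---|
| $k=1$ | $(1-\pi^2/12)\,\Delta$ |
| $m=1,\ k\ge3$ | $\frac12\big(\frac k{k-1}\big)^2\Delta^2$ |
| $m\ge2$ | $\frac m{m+1}\Delta^{m+1}$ |

For $\Delta\le1/2$ we have $D_2^{\rm rad}=2(\lambda-\rho)-4\log\lambda>0$. Thus $T^\star$ has exponentially small error in the setting of Proposition 3.1. Duplicate pivotal statistics can still be discarded, but the distinct ones from a common context should be scored jointly.

## 5 Application to Autoregressive Generation

In an actual LLM, $P_t$ depends on the earlier tokens, and these also determine the blocks. Both dependencies disappear when we condition on the whole text.

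Fix a text, and let its blocks contain $m_1,\dots,m_K$ distinct tokens. The alternative now consists of all maps from prefixes to $\mathcal P_\Delta$ that generate this text with positive probability. All error probabilities in this section are conditional on the text.

Put $R_b=R(X_b)$ and $W=\sum_b(R_b-1)\|X_b\|_1$. With independent $\Gamma_b\sim\mathrm{Gamma}(m_b,1)$, define
$$
\mathsf p=\Pr\Big\{\sum_b(1-1/R_b)\,\Gamma_b\ge W\Big\},
$$
where $W$ and the $R_b$ are held fixed. If all $R_b=1$, let $\mathsf p$ be an independent uniform variable. Under the null, $\mathsf p$ has a continuous law with support $[0,1]$. Hence a unique $\beta_\alpha\in(0,1)$ satisfies $\mathbb P_0(\mathsf p>\beta_\alpha)=\alpha$.

**Theorem 5.1 (Exact finite-sample minimax test).** *Suppose $V\ge q+\max_bm_b$. The level-$\alpha$ test $\mathbf 1\{\mathsf p>\beta_\alpha\}$ has worst-case Type II error $\beta_\alpha$. No level-$\alpha$ test based on the text and its pivotal statistics has a smaller worst-case Type II error. Moreover, $-\log\beta_\alpha$ satisfies the bounds in (4) with $h_b=h^{\rm rad}_{m_b}$ and $\varepsilon=0$.*

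If every $m_b=1$, the test rejects for large values of $\sum_b\log Y_b$, with one term per context. In that case $\beta_\alpha=1-F_K(\lambda F_K^{-1}(\alpha))$, where $F_K$ is the Gamma$(K,1)$ distribution function.

## 6 Proof of Main Results

This section proves Theorems 4.1 and 5.1 from four lemmas. The lemmas and the remaining statements are proved in the Supplementary Material.

### 6.1 Proof of Theorem 4.1

The first lemma is the standard optimality condition for a reverse information projection.

**Lemma 6.1.** *Let $\widehat Q$ minimize $\mathrm{KL}(Q_0\|\cdot)$ over a convex set of laws, with a finite minimum. Let $e^{\hat h}$ be the density of its absolutely continuous part with respect to $Q_0$. Then $\mathbb E_Qe^{-\hat h}\le1$ for every $Q\ll Q_0$ in the set.*

For $m=1$, formula (1) shows that the density of $X$ is $\sum_we^{-x/S_w}/\sum_wS_w$, as in [3, Lemma 4.1]. Here
$$
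S_w=\Big(\sum_{w'}\max_t\frac{P_{t,w'}}{P_{t,w}}\Big)^{-1},
$$
with $S_w=0$ if some $P_{t,w}=0$. The sum $\sum_wS_w$ is the probability of the pattern, so it is at most one. The next lemma reduces this class to the two densities $p_1$ and $p_2$.

**Lemma 6.2 (Two extremal laws).** *We have $S_w\le\rho$ for all $w$. Let $g:[0,\rho]\to\mathbb R$ be convex, with $g(0)=0$ and $qg(\rho)+g(f\rho)\le0$. If $f>0$ and $r\ge2$, assume also that $g(1/\kappa)\le0$. Then $\sum_wg(S_w)\le0$.*

For $m\ge2$, we construct least-favorable laws from nearly equal NTP distributions. These produce different tokens only when several tokens nearly tie.

**Lemma 6.3 (Near ties).** *Let $m\ge2$.*

*(a) Let $P$ be a random NTP distribution whose support is divided into nonempty groups $\mathcal G_1,\dots,\mathcal G_m$. Suppose one group is a single token of probability at most $\rho$, and every other token has probability less than $\rho$. Given $P$, draw $v_i\in\mathcal G_i$ independently with probabilities proportional to $P$, and put $Z=(P_{v_1},\dots,P_{v_m})$. If $GZ$ has a density, its law is attainable for $\mathcal Q_{\mathcal I}$.*

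*(b) Let $V\ge m+q$, and let $\Theta$ have any density on the simplex. If $k>m$, the law of $G\Theta/\|\Theta\|_\Delta$ is attainable for $\mathcal Q_{\mathcal I}$. For every $k\ge m$, it is also attainable for the class of conditional laws in Lemma 3.1 with prescribed tokens $v_1,\dots,v_m$.*

A *size-biased piece* of a partition is a piece chosen with probability proportional to its size.

**Lemma 6.4 (Partitions with few pieces).** *Let $m,J\ge2$ be integers, let $\rho\le a<1$, and put $c_0=\min\{\rho,1-a\}$. Let $\phi$ be the probability density proportional to $(a+u)^{-m}$ on $(0,c_0)$. There is a random partition of $1-a$, depending measurably on $a$, with the following properties.*

- *It has at most $J(16(m+1)^2\lambda^2+1)$ pieces, all smaller than $\rho$.*
- *A size-biased piece has a density that is at least $e^{-\ell}\phi$, where $\ell\ge0$ and $\int\ell\phi\le(m+1)(J+3)2^{-J}$.*

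**Proof of Theorem 4.1.** Both scores are bounded in absolute value by a constant times $1+\|x\|_1$, so they have all null moments. By Theorem 3.1, it suffices to check Definition 3.1.

*Step 1: one token.* The density $p_1$ arises when every $P_t$ equals $(\rho,\dots,\rho,f\rho,0,\dots)$, with $q$ entries equal to $\rho$.

To obtain $p_2$ when $f>0$ and $r\ge2$, give $q$ fixed tokens probability $\rho$ at every position, and choose $r$ further tokens. At each position, omit one of these and give each of the others probability $f\rho/(r-1)$. Since $r\le k$, we can omit each of them at least once. They then have $S_w=0$, while the $q$ fixed tokens have $1/S_w=q+rf/(r-1)=\kappa$. Thus $e^{h^{\rm mix}_k}Q_0$ is attainable.

The function $\varphi=e^{-h^{\rm mix}_k}$ is increasing, because all exponential rates in $p_1$ and $p_2$ exceed one. We have $\int\varphi p_1\le1$, and also $\int\varphi p_2\le1$ when $f>0$ and $r\ge2$. This follows from Lemma 6.1 in that case, and is immediate otherwise. Put $g(0)=0$ and
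$$
g(s)=\int_0^\infty(\varphi(x)-1)e^{-x/s}\,dx=s(\varphi(0)-1)+\int_0^\infty se^{-x/s}\,d\varphi(x).
$$
This is finite on $[0,\rho]$, since $e^{-x/s}\le p_1(x)$ there. It is convex because $s\mapsto se^{-x/s}$ is convex. The two integral bounds are exactly the hypotheses of Lemma 6.2. Hence $\sum_wg(S_w)\le0$, which is (7). This proves part 1.

*Step 2: the bound (7) for the radial score.* By Lemma 3.1, every law in $\mathcal Q_{\mathcal I}$ is that of $GZ$ with $\|Z\|_\Delta\le1$. Write $R=R(Z)$, so that $\|Z\|_1\le1/R$. Then
$$
\mathbb E\big[e^{-h^{\rm rad}_m(GZ)}\mid Z\big]=R^{-m}\big(1-(R-1)\|Z\|_1\big)^{-m}\le1. \tag{9}
$$
Lemma 6.3(b) with uniform $\Theta$ now gives part 2.

*Step 3: no repeated token.* Let $\Theta$ be uniform and $Z=\Theta/\|\Theta\|_\Delta$. Since attainable laws form a convex set, we may split the simplex into regions and treat each separately.

Where $\max_i\Theta_i<\rho$, we have $Z=\Theta$. Lemma 6.3(a) with singleton groups shows that the conditional law of $GZ$ is attainable.

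Now consider the region where $\Theta_1$ is the largest coordinate and exceeds $\rho$. The other regions are symmetric. Here $Z_1=\rho$ and $Z_i=\rho\Theta_i/\Theta_1$. The ratios $(\Theta_i/\Theta_1)_{i\ge2}$ have density proportional to $(1+\sum_iu_i)^{-m}$. Therefore $(Z_2,\dots,Z_m)$ has density proportional to
$$
\Big(\rho+\sum_{i\ge2}z_i\Big)^{-m}\quad\text{on}\quad\Big\{0<z_i<\rho,\ \ \rho+\sum_{i\ge2}z_i<1\Big\}.
$$
Given $Z_3,\dots,Z_m$, the variable $Z_2$ has the density $\phi$ of Lemma 6.4, with $a=\rho+\sum_{i\ge3}Z_i$.

For $i\ne2$, let $\mathcal G_i$ be a single token of probability $Z_i$. Let the probabilities in $\mathcal G_2$ be the pieces from Lemma 6.4. The number of tokens used is at most
$$
J(16(m+1)^2\lambda^2+1)+m-1\le17J(m+1)^2\lambda^2\le V.
$$
Lemma 6.3(a) gives an attainable law of the form $G\widetilde Z$, where the law of $\widetilde Z$ dominates $e^{-\ell}$ times the conditional law of $Z$.

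Combining the regions yields an attainable law that dominates $e^{-\ell}Q^{\rm rad}_m$. Here $\ell$ is a function of $Z$, hence of the direction. The direction is uniform under both $Q_0$ and $Q^{\rm rad}_m$, so Lemma 6.4 gives $\mathbb E_0\ell\le\varepsilon_{\mathcal I}$. This proves part 3. ∎

### 6.2 Proof of Theorem 5.1

Given the text, the $P_t$ are fixed. They can be arbitrary members of $\mathcal P_\Delta$ compatible with the text, since different positions have different prefixes. The event that this text is generated is an intersection of one event per block. Hence the blocks are conditionally independent, with the laws in Lemma 3.1.

*Upper bound.* Write $X_b=G_bZ_b$ with $\|Z_b\|_1\le1/R_b$. Then $W\le\sum_b(1-1/R_b)G_b$. Given the $Z_b$, the variable $\mathsf p$ is therefore stochastically at least uniform. Thus $\mathbb P_1(\mathsf p\le\beta_\alpha)\le\beta_\alpha$.

*Lower bound.* For directions $\theta=(\theta_b)$, let $Q^\theta$ be the law of $(G_b\theta_b/\|\theta_b\|_\Delta)_b$. Suppose a test $T$ has worst-case Type II error $\beta<\beta_\alpha$, and let $e(\theta)$ be its Type II error under $Q^\theta$.

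By Lemma 6.3(b), each block can attain the corresponding law with $\theta_b$ uniform on any set of positive measure. For $m_b=1$ the required law is that of $\rho G$. It arises by giving the observed token probability $\rho$ and spreading the rest equally over $q$ other tokens. Thus the average of $e$ over every product set of positive measure is at most $\beta$. By Lebesgue differentiation, $e(\theta)\le\beta$ for almost every $\theta$.

Given the directions, the likelihood ratio of $Q^\theta$ to the null is $\prod_bR_b^{m_b}e^{-W}$. It is a nondecreasing function of $\mathsf p$, and $\mathsf p$ is uniform under $Q^\theta$. The Neyman–Pearson lemma gives $\mathbb E_0[T\mid\theta]\ge\mathbb P_0(\mathsf p>\beta\mid\theta)$. Integrating,
$$
\mathbb E_0T\ge\mathbb P_0(\mathsf p>\beta)>\alpha .
$$
So $T$ does not have level $\alpha$.

Finally, (9) and the attainability above show that $h^{\rm rad}_{m_b}$ is a $0$-saddle score for each block. Theorem 3.1 gives the last assertion. ∎

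## 7 Discussion

For the Gumbel-max watermark, the whole block is the right unit of analysis. A block with one token has two extremal alternatives at every regularity level. A block with several tokens is governed by the norm $\|\cdot\|_\Delta$.

Two cases are not solved exactly. When $k=m\ge2$, we determine the finite-vocabulary efficiency only up to $\varepsilon_{\mathcal I}$. When $m\ge2$ and the vocabulary is smaller than Theorem 4.1 requires, we prove the guarantee (7) but no converse.

Our optimality statements concern tests of the pivotal statistics, with errors conditional on the patterns, as in [3], or on the text. We have not studied tests that use the pseudorandom numbers of unselected tokens, the inverse transform watermark, or empirical performance.

# Supplementary Material

## A Proofs for the General Framework

### A.1 Proof of Lemma 3.1

Put $x_i=E_{v_i}$. Up to a null set, the event says that $E_w\ge c_w(x)$ for every $w$. Since $c_{v_i}(x)\ge x_i$, the constraint for $w=v_i$ is $c_{v_i}(x)=x_i$. Integrating out the other coordinates gives (1).

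The function $c=\sum_wc_w$ is homogeneous of degree one, and the indicator in (1) depends only on the direction. In polar coordinates, $G=c(X)$ is therefore Gamma$(m,1)$ and independent of $Z=X/c(X)$.

We have $c(x)\ge\sum_ic_{v_i}(x)\ge\|x\|_1$. Also, for any $i$ and $t\in I_i$,
$$
c(x)\ge\sum_wx_iP_{t,w}/P_{t,v_i}\ge\lambda x_i .
$$
Thus $c(x)\ge\|x\|_\Delta$, and $\|Z\|_\Delta\le1$. ∎

### A.2 Proof of Proposition 3.1

The variables $G=E_1+E_2$ and $\Theta_1=E_1/G$ are independent, and $\Theta_1$ is uniform. The first position picks token 1 exactly when $\Theta_1<\rho$. The second picks token 2 exactly when $\Theta_1>\Delta$. So the tokens differ exactly when $\Delta<\Theta_1<\rho$, which gives the stated law.

Couple this law with the null by taking $\Theta_1-\frac12=(1-2\Delta)(\Theta_1^0-\frac12)$, where $\Theta_1^0$ is uniform on $(0,1)$. The function $\theta\mapsto\psi(G\theta)+\psi(G(1-\theta))$ is convex and symmetric about $1/2$. Hence the statistic under the alternative is at most its coupled null value. ∎

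### A.3 Proof of Theorem 3.1

Condition 1 gives $\mathrm{Eff}(\mathcal Q_b)\ge D_b$. For any integrable score $g$, condition 2, inequality (2) and Jensen's inequality give
$$
\sup_{Q\in\mathcal Q_b}\mathbb E_Qe^{-g}\ge\mathbb E_0e^{h_b-\ell_b-g}\ge\exp(-D_b-\varepsilon_b-\mathbb E_0g).
$$
Thus $\mathrm{Eff}(\mathcal Q_b)\le D_b+\varepsilon_b$.

By the definition of $\gamma_a$, we have $\mathbb P_0(S>\gamma_a)\le a\le\mathbb P_0(S\ge\gamma_a)$. So $T^\star$ has level $\alpha$. Under any alternative,
$$
\mathbb P_1(S\le\gamma_\alpha)\le e^{\gamma_\alpha}\,\mathbb E_1e^{-S}\le e^{\gamma_\alpha}.
$$

For the converse, put $\ell=\sum_b\ell_b(X_b)$. By Markov's inequality, the event $A=\{S\ge\gamma_{\alpha+2\eta},\ \ell\le\varepsilon/\eta\}$ has null probability at least $\alpha+\eta$. For any level-$\alpha$ test $T$, the product of the attainable laws gives
$$
\beta(T)\ge\mathbb E_0\big[(1-T)e^{S-\ell}\big]\ge e^{\gamma_{\alpha+2\eta}-\varepsilon/\eta}\,\mathbb E_0[(1-T)\mathbf 1_A]\ge\eta\,e^{\gamma_{\alpha+2\eta}-\varepsilon/\eta}.
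$$
This proves (3). Chebyshev's inequality gives $\gamma_\alpha\le-D+\sigma/\sqrt\alpha$ and $\gamma_{1-\eta}\ge-D-\sigma/\sqrt\eta$. For $\eta=(1-\alpha)/3$ we have $\alpha+2\eta=1-\eta$, and (4) follows. ∎

## B Proofs for the Gumbel-max Watermark

### B.1 Proof of Lemma 6.1

Put $u=e^{-\hat h}\,dQ/dQ_0$. Minimality gives $\mathbb E_0[t^{-1}\log(1-t+tu)]\le0$ for $0<t\le1/2$. The integrand is at least $-2\log2$, and it increases to $u-1$ as $t\downarrow0$. Monotone convergence gives $\mathbb E_0u\le1$. ∎

### B.2 Proof of Lemma 6.2

Put $u_{t,w}=\lambda P_{t,w}\in[0,1]$, so that $\sum_wu_{t,w}=\lambda$. Let $\overline u_w$ and $\underline u_w$ be the maximum and minimum over $t$, and let $\Sigma=\sum_w\overline u_w\ge\lambda$. When $\underline u_w>0$, we have $\overline u_{w'}\le\max_t(u_{t,w'}/u_{t,w})\le\overline u_{w'}/\underline u_w$. Hence, for every $w$,
$$
\underline u_w/\Sigma\le S_w\le1/\Sigma\le\rho . \tag{10}
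$$

If $g(\rho)\le0$, then $g\le0$ on $[0,\rho]$ and we are done. So assume $g(\rho)>0$. Then $f>0$, $g(f\rho)<0$ and $V\ge q+1$. Label the tokens so that $S_1\ge S_2\ge\cdots$.

*Case 1: $S_{q+1}\ge f\rho$.* Let $A(s)=A_0+A_1s$ be the affine function that agrees with $g$ at $f\rho$ and $\rho$. Then $A_1>0$ and $A_0<0$. We have $g\le0$ on $[0,f\rho]$ and $g\le A$ on $[f\rho,\rho]$. At least $q+1$ entries lie in the second interval, and their sum is at most $1=q\rho+f\rho$. Thus
$$
\sum_wg(S_w)\le(q+1)A_0+A_1=qg(\rho)+g(f\rho)\le0 .
$$
This case always holds when $V=q+1$. Indeed, every $u_{t,w}$ is then at least $f$, so $1/S_w\le1+q/f=1/(f\rho)$.

*Case 2: $S_{q+1}<f\rho$.* Now $V\ge q+2$. Put $s=\sum_{w>q}S_w$ and $\vartheta=\min\{1,s/(f\rho)\}$. Convexity gives
$$
\sum_{w>q}g(S_w)\le\frac s{f\rho}\,g(f\rho)\le\vartheta g(f\rho).
$$
It suffices to prove $g(S_w)\le\vartheta g(\rho)$ for $w\le q$. This is clear if $\vartheta=1$, so assume $\vartheta<1$.

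For each $t$ we have $\sum_w(\overline u_w-u_{t,w})=\Sigma-\lambda$. So each difference $\overline u_w-\underline u_w$ is at most $\Sigma-\lambda$, and the sum of all these differences is at most $k(\Sigma-\lambda)$. Their sum over the $V-q$ tokens $w>q$ is therefore at most $r(\Sigma-\lambda)$. By (10),
$$
\Sigma s\ge\sum_{w>q}\underline u_w\ge\Sigma-q-r(\Sigma-\lambda)=f-(r-1)(\Sigma-\lambda).
$$
If $k=1$, then $\Sigma=\lambda$, and this would force $\vartheta=1$. Hence $r\ge2$, and the inequality reads $\Sigma s\ge(r-1)(\kappa-\Sigma)$. Using $s=\vartheta f\rho$ and $\rho\kappa=1+f\rho/(r-1)$, we obtain
$$
S_w\le\frac1\Sigma\le\frac1\kappa\Big(1+\frac s{r-1}\Big)=\frac{1-\vartheta}\kappa+\vartheta\rho .
$$
Since $g$ is convex and $g(0)=0$,
$$
g(S_w)\le\max\{0,\ (1-\vartheta)g(1/\kappa)+\vartheta g(\rho)\}\le\vartheta g(\rho).\qquad∎
$$

### B.3 Proof of Lemma 6.3

For $\delta>0$, let
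$$
C_\delta=\{\tau\in(0,\infty)^m:\ \tau_1<\tau_i<(1+\delta)\tau_1\text{ for all }i\ge2\}.
$$

*Step 1: a limit statement.* Let $Z\in(0,\infty)^m$ be random, and suppose $GZ$ has a density. Suppose that, given $Z$ and possibly other variables, $\tau$ has density proportional to $\mathbf 1_{C_\delta}e^{-\psi}$, where
$$
\tau_1\le\psi(\tau)\le(1+\delta)^2\tau_1\qquad\text{on }C_\delta. \tag{11}
$$
We claim that the law of $(Z_i\tau_i)_i$ tends to that of $GZ$ in total variation as $\delta\to0$.

Let $\tau^0$ be independent of $Z$, with density $\mathbf 1_{C_\delta}e^{-\tau_1}/N_\delta$, where $N_\delta$ normalizes. Both this density and the conditional density of $\tau$ are at least $\mathbf 1_{C_\delta}e^{-(1+\delta)^2\tau_1}/N_\delta$. The latter function has integral $(1+\delta)^{-2m}$. So replacing $\tau$ by $\tau^0$ costs at most $1-(1+\delta)^{-2m}$ in total variation.

Next, $\tau^0=G\xi$, where $\xi_1=1$ and the other $\xi_i$ are independent and uniform on $(1,1+\delta)$. Thus $(Z_i\tau^0_i)_i$ is obtained from $GZ$ by an independent coordinatewise dilation that tends to the identity. Dilations act continuously on $L^1$, which proves the claim.

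*Step 2: part (a).* Relabel so that the distinguished group is $\mathcal G_1$. Let $M_i=P(\mathcal G_i)$. Let $\tau_i=\min_{w\in\mathcal G_i}E_w/P_w$, with minimizer $v_i$. Given $P$, all these variables are independent, $\tau_i$ is exponential with rate $M_i$, and $v_i$ is drawn proportionally to $P$ on $\mathcal G_i$.

At positions in $I_1$, use $P$. At positions in $I_i$ with $i\ge2$, multiply the probabilities in $\mathcal G_i$ by $1+\delta$ and renormalize. The probability of the token in $\mathcal G_1$ never increases, and all other probabilities start below $\rho$. So these distributions lie in $\mathcal P_\Delta$ except on a set of values of $P$ whose probability tends to zero. Discarding that set does not affect the limit.

Positions in $I_1$ pick the minimizer of $E_w/P_w$ over all tokens. Positions in $I_i$ pick either that token or $v_i$. The pattern therefore occurs exactly when each $I_i$ picks $v_i$, that is, when $\tau\in C_\delta$.

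Given this event, the $v_i$ keep their law, $X_i=P_{v_i}\tau_i$, and (11) holds with $\psi=\sum_iM_i\tau_i$. Mixing these conditional laws over $P$ and applying Step 1 proves (a).

*Step 3: prescribed tokens in part (b).* By convexity and relabeling, assume that $\Theta_1$ is the largest coordinate. Put $Z=\Theta/\|\Theta\|_\Delta$, and note that $GZ$ has a density. Let $\mathcal G_i=\{v_i\}$ have probability $M_i=Z_i$.

If $M_0=1-\|Z\|_1$ is positive, then $Z_1=\rho$ and $M_0\le1-\rho<q\rho$. Spread $M_0$ equally over a group $\mathcal G_0$ of $q$ further tokens, each of which then has probability less than $\rho$. Define $\tau_0$ and $v_0$ as above, with $\tau_0=\infty$ if $M_0=0$.

Use the perturbations of Step 2. The prescribed tokens are generated exactly when $\tau\in C_\delta$ and $\tau_0>\tau_1$. Integrating out $\tau_0$ gives $\psi=\sum_{i\ge1}M_i\tau_i+M_0\tau_1$, which satisfies (11). Step 1 applies.

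*Step 4: patterns with $k>m$.* Keep the construction of Step 3, and choose two positions $t^-,t^+$ in the same part of $\mathcal I$. Before renormalizing, also multiply the probabilities in $\mathcal G_0$ by $1$ at $t^-$, by $(1+\delta)^2$ at $t^+$, and by $1+\delta$ elsewhere. As in Step 2, the distributions lie in $\mathcal P_\Delta$ with probability tending to one.

Let $\mu=\min_{i\ge1}\tau_i$. Let $\mu_t$ be the smallest ratio of $E_w$ to its unnormalized weight at position $t$, over $w\notin\mathcal G_0$. Then $\mu/(1+\delta)\le\mu_t\le\mu$. Position $t$ picks $v_0$ exactly when $\tau_0$ is below $\mu_t$ times the multiplier of $\mathcal G_0$. This threshold is

- at most $\mu$ at $t^-$,
- at least $(1+\delta)\mu$ at $t^+$, and
- between these two values at every other position.

Suppose the pattern occurs and $v_0$ is picked somewhere. Then it is picked at $t^+$, hence at $t^-$ by the pattern, and hence everywhere. This contradicts $m\ge2$. The pattern event is therefore
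$$
\{\tau\in C_\delta,\ \ \tau_0>(1+\delta)^2\mu_{t^+}\}.
$$
Now $\psi=\sum_{i\ge1}M_i\tau_i+M_0(1+\delta)^2\mu_{t^+}$. It satisfies (11), because $\mu=\tau_1$ on $C_\delta$. Step 1 completes the proof. ∎

### B.4 Proof of Lemma 6.4

For random pieces $(u_j)$, call the density of the measure $B\mapsto\mathbb E\sum_ju_j\mathbf 1\{u_j\in B\}$ the *mass density*. Put $\Lambda=1-a$. For a partition of $\Lambda$, the density of a size-biased piece is the mass density divided by $\Lambda$.

A *chain of length $s$* has pieces $s(1-U_1),\ sU_1(1-U_2),\dots$, with independent uniform $U_j$. Its $j$th piece is distributed as $s$ times a product of $j$ uniforms. That piece therefore has mass density $e^{-y}y^{j-1}/(j-1)!$ at $u\in(0,s)$, where $y=\log(s/u)$. The whole chain has mass density $\mathbf 1_{(0,s)}$. Its first $J-1$ pieces have mass density $\overline F(\log(s/u))$, where $\overline F(y)=\Pr(\Gamma>y)$ and $\Gamma\sim\mathrm{Gamma}(J-1,1)$.

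*Step 1: uniform densities.* For $0<c\le s$, we construct a partition of $s$ with mass density $(s/c)\mathbf 1_{(0,c)}$. It has at most $2s/c$ components, each a chain or a single piece, and each of length at most $c$.

First suppose $s<2c$, and put $p=s/c-1$. With probability $p$, use chains of lengths $c$ and $s-c$. Otherwise use one piece $x\sim\mathrm{Unif}(s-c,c)$ and a chain of length $s-x$. On $(0,s-c)$ the mass density is $2p+(1-p)=s/c$. On $(s-c,c)$ it is
$$
p+(1-p)\,\frac{u+(c-u)}{2c-s}=p+1=\frac sc .
$$
For general $s$, apply this construction to $\lfloor s/c\rfloor$ equal parts, whose lengths lie in $[c,2c)$.

*Step 2: the density $\phi$.* Write $\phi=\int c^{-1}\mathbf 1_{(0,c)}\,\nu(dc)$. The probability measure $\nu$ has density $c|\phi'(c)|$ on $(0,c_0)$ and an atom of mass $c_0\phi(c_0-)$ at $c_0$. Small values of $c$ would require too many components in Step 1, so we treat them separately.

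Put $c_1=\min\{c_0/2,\ a/(m+1)\}$ and $\delta=c_1^2/(8\Lambda)$. Then $\delta\le c_1/16$ and $c_1+\delta\le\Lambda$. On $(0,c_1)$ we have $|\phi'(0)|/e\le|\phi'|\le|\phi'(0)|$. Therefore
$$
\upsilon:=\int_0^\delta(\Lambda-c)|\phi'(c)|\,dc\le\frac{c_1^2}8|\phi'(0)|\le\frac{c_1^2-\delta^2}{2e}|\phi'(0)|\le\nu([\delta,c_1]).
$$
Let $\nu_1$ be $\nu$ conditioned on $[\delta,c_1]$. Then $\nu_2=\nu|_{[\delta,c_0]}-\upsilon\nu_1$ is a nonnegative measure. Choose the partition in one of two ways.

- With weight $\Lambda|\phi'(c)|\,dc$ for $c\in(0,\delta)$, use a chain of length $c$. Partition the remaining length $\Lambda-c$ by Step 1, with a parameter $c'\sim\nu_1$.
- With weight $\nu_2(dc')$, partition $\Lambda$ by Step 1 with parameter $c'$.

The total weight is $\int_0^\delta\Lambda|\phi'|+1-\int_0^\delta c|\phi'|-\upsilon=1$. The mass density is
$$
\Lambda\int_0^\delta|\phi'(c)|\,\mathbf 1_{\{u<c\}}\,dc+\Lambda\int\frac{\mathbf 1_{\{u<c'\}}}{c'}\,(\upsilon\nu_1+\nu_2)(dc')=\Lambda\phi(u).
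$$
Since $\Lambda/c_0\le\lambda$ and $\Lambda/a\le\lambda$, we have $\Lambda/c_1\le(m+1)\lambda$. The number of components is thus at most $1+2\Lambda/\delta\le1+16(m+1)^2\lambda^2$.

*Step 3: truncation.* Keep the first $J-1$ pieces of every chain, and merge the rest into one piece. This gives the stated number of pieces. Almost surely all pieces are smaller than $c_0\le\rho$, and each has a density.

All chains have length at most $c_0$. The new mass density is therefore at least $e^{-\ell(u)}\Lambda\phi(u)$, where $\ell(u)=-\log\overline F(\log(c_0/u))$.

To bound $\int\ell\phi$, first note that
$$
\frac1{\phi(0)}\ge\int_0^{c_0}e^{-mu/a}\,du\ge\frac{c_0}{1+mc_0/a}\ge\frac{c_0}{m+1}.
$$
Next, $-\log z\le(1-z)(1-\log z)$ for $0<z\le1$, and $\overline F(y)\ge e^{-y}$. Hence $-\log\overline F(y)\le(1+y)\Pr(\Gamma\le y)$. It follows that
$$
\int\ell\phi\le(m+1)\int_0^\infty e^{-y}(1+y)\Pr(\Gamma\le y)\,dy=(m+1)\,\mathbb E[(2+\Gamma)e^{-\Gamma}]=(m+1)(J+3)2^{-J}.\qquad∎
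$$

### B.5 Proof of Proposition 4.1

*Step 1: a compact class containing $\mathcal Q_{\mathcal I}$.* In (1), with tokens $v,v'$, substitute $x=(P_{1,v}\,s,\ P_{2,v'}\,ys)$. Conditionally on $y$, put
$$
\widetilde P_w=\frac{\max\{P_{1,w},yP_{2,w}\}}{\sum_{w'}\max\{P_{1,w'},yP_{2,w'}\}} .
$$
The denominator is at least $\max\{1,y\}$, so $\widetilde P\in\mathcal P_\Delta$. For almost every $y$, the sets $\{w:P_{1,w}>yP_{2,w}\}$ and $\{w:P_{1,w}<yP_{2,w}\}$ partition its support. Formula (1) shows that $v$ and $v'$ are independent draws proportional to $\widetilde P$ from these two sets, and that $X=G(\widetilde P_v,\widetilde P_{v'})$.

Consider parameters $\chi=(M_1,M_2,\nu_1,\nu_2)$, where $M_i\ge0$, $M_1+M_2=1$, and the $\nu_i$ are probability vectors on $\mathcal W$ with $M_i\nu_{i,w}\le\rho$. Put $Z=(M_1\nu_{1,v},M_2\nu_{2,v'})$ for independent $v\sim\nu_1$ and $v'\sim\nu_2$. Let $\mathcal C$ be the set of mixtures, over $\chi$, of the laws of $GZ$. We have just shown that $\mathcal Q_{\mathcal I}\subseteq\mathcal C$.

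The parameter set is compact, and the law is weakly continuous in $\chi$. So $\mathcal C$ is convex and weakly compact. Also $0<\|Z\|_\Delta\le1$, so (9) applies throughout $\mathcal C$.

*Step 2: $Q^{\rm rad}_2\notin\mathcal C$.* Suppose otherwise. Under $Q^{\rm rad}_2$ we have $\mathbb E\|X\|_\Delta=2$, which forces $\|Z\|_\Delta=1$ almost surely. Hence $Z$ is distributed as $\Theta/\|\Theta\|_\Delta$, and $Z_2>0$ almost surely.

Put $c=\min\{\rho,\Delta\}$. For almost every $\chi$, if $Z_2$ can take a value below $c$, then $\|Z\|_\Delta=1$ forces every value of $Z_1$ to equal $\rho$. Then $M_1$ is an integer multiple of $\rho$. So $M_2=1-M_1>0$ is at least a constant $c'>0$ that depends only on $\rho$. Since $\mathbb E[1/Z_2\mid\chi]\le V/M_2$, we obtain
$$
\mathbb E[Z_2^{-1};\ Z_2<c]\le V/c'.
$$
But $Z_2\le\Theta_2$ and $\Theta_2$ is uniform, so this expectation is infinite. This is a contradiction.

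*Step 3: a better score.* Write $h=h^{\rm rad}_2$. By weak lower semicontinuity, $\mathrm{KL}(Q_0\|\cdot)$ has a minimizer $\widehat Q$ over $\frac12\mathcal C+\frac12Q^{\rm rad}_2$. Let $\hat h$ be as in Lemma 6.1. It is integrable, since $\hat h\ge h-\log2$ and $\mathbb E_0e^{\hat h}\le1$.

By (9), $\mathbb E_0e^{\hat h-h}\le1$. By Step 2, $\hat h$ is not almost surely equal to $h$. Jensen's inequality therefore gives
$$
\mathbb E_0\hat h<\mathbb E_0h,\qquad \mathbb E_{Q^{\rm rad}_2}e^{-\hat h}=\mathbb E_0e^{h-\hat h}>1 .
$$
For $Q\in\mathcal Q_{\mathcal I}$, Lemma 6.1 gives $\frac12\mathbb E_Qe^{-\hat h}+\frac12\mathbb E_{Q^{\rm rad}_2}e^{-\hat h}\le1$. Thus $\mathbb E_Qe^{-\hat h}\le1$, and $\mathrm{Eff}(\mathcal Q_{\mathcal I})\ge-\mathbb E_0\hat h>D^{\rm rad}_2$. ∎

### B.6 Proof of Corollary 4.1

For large $K$, Theorem 4.1 applies to every block, and only finitely many scores occur. Each has positive variance and a finite third moment. By the Berry–Esseen theorem, the null distribution function of $(S+D)/\sigma$ is uniformly within $O(K^{-1/2})$ of $\Phi$. Hence
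$$
\gamma_a=-D-\sigma\Phi^{-1}(a)+O(1),
$$
uniformly for $a$ near $\alpha$. Take $\eta=K^{-1/2}$ in (3). For sufficiently large $C$, we have $\varepsilon/\eta\le K^{3/2}\max_b\varepsilon_b=O(1)$. The two ends of (3) then have logarithms that differ by $O(\log K)$. ∎

### B.7 Explicit Formulas in Section 4

**The threshold (8).** By Lemma 6.1 and Jensen's inequality, $\omega=0$ if and only if $\mathbb E_0[p_1/p_2]\le1$. For $q=1$, put $n=r-1$, $d=f/n$ and $u=1-f-d$. Direct integration turns this condition into
$$
\frac1{1-d}+\frac f{1+fu}\le1+f+d,\qquad\text{that is,}\qquad\frac1{n(n-f)}\le\frac u{1+fu},
$$
where all denominators are positive. Since $(n+1)f=n(1-u)$, this is equivalent to $u>0$ and $nu(n-1+u)\ge1$. Solving the quadratic and using $f=\Delta/(1-\Delta)$ gives (8).

**Small $\Delta$.** For $k=1$,
$$
D_{\mathcal I}=f-\int_0^1\log(1+y^{1/f-f})\,dy .
$$
Expanding the logarithm shows that the integral is asymptotic to $\pi^2f/12$. For $m=1$ and $k\ge3$, formula (8) gives $\omega=0$ for small $\Delta$, so $D_{\mathcal I}=\kappa-1-\log\kappa$.

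For $m\ge2$, the variable $\max_i\Theta_i$ has density $m(m-1)(1-u)^{m-2}$ on $(1/2,1)$. Thus, for $\Delta\le1/2$,
$$
D^{\rm rad}_m=m^2(m-1)\int_\rho^1(1-u)^{m-2}\big(\lambda u-1-\log(\lambda u)\big)\,du .
$$
This equals $2(\lambda-\rho)-4\log\lambda$ when $m=2$. As $\Delta\to0$, the last factor is asymptotic to $(u-\rho)^2/2$, and a beta integral gives $D^{\rm rad}_m\sim m\Delta^{m+1}/(m+1)$.
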